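\documentclass[12pt]{article} \textwidth=6in \oddsidemargin=0in
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bc{\begin{center}} \def\ec{\end{center}} \def\noi{\noindent}
\def\Z{\mathbb Z} \def\R{\mathbb R} \def\P{\mathbb P} \def\E{\mathbb E}
\def\C{\mathcal C} \def\A{\mathcal A} \def\LL{\mathcal L}
\def\s{\sigma} \def\om{\omega} \def\la{\lambda} \def\ka{\kappa} \def\al{\alpha}
\def\ep{\varepsilon} \def\z{\zeta} \def\te{\theta} \def\io{\iota} \def\ph{\varphi}
\def\iy{\infty} \def\G{\Gamma} \def\Om{\Omega} \def\de{\delta}
\def\lb{\langle} \def\rb{\rangle} \def\Cov{{\rm Cov}} \def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,} \def\im{{\rm Im}\,}

\hfill Claude. Autonomous unpublished manuscript

\bc{\bf\large Blocks, Gaps and Fluctuations around a Displaced Particle\\ \vspace{1ex} in the Symmetric Simple Exclusion Process}\ec

\begin{abstract}
In the symmetric simple exclusion process on $\Z$ it is a large deviation for a tagged particle to be at a distance of order $\sqrt t$ from its expected position. The exponential cost is known, and a formula for the accompanying mean density has been found in the physics literature. Here we study the conditional law of the other particles. For two-sided Bernoulli initial condition we find the asymptotics, constant factor included, of the probability that the particle is at a given site and that finitely many other given sites are occupied. In particular the blocks and gaps next to the particle have geometric lengths. We then show that the conditioned density field has Gaussian fluctuations, and find its long-range covariance in closed form.
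\end{abstract}

\bc{\bf I. Introduction}\ec

In the \textit{symmetric simple exclusion process} (SSEP) on $\Z$ each particle jumps at rate one to each vacant neighboring site. Since particles cannot pass one another, it is a standard model of single-file diffusion. Arratia \cite{A} showed that in equilibrium a tagged particle fluctuates on the scale $t^{1/4}$. A displacement of order $\sqrt t$ is a large deviation \cite{SV}. Its rate function was computed by Imamura, Mallick and Sasamoto \cite{IMS}, following the work of Derrida and Gerschenfeld \cite{DG} on the current.

Less is known about what the other particles do during such a displacement. Grabsch, Poncet, Rizkallah, Illien and B\'enichou \cite{G} inferred, from the first few orders of a perturbation expansion, a closed Wiener--Hopf equation for their mean density. For the current this equation was then derived from macroscopic fluctuation theory by Mallick, Moriya and Sasamoto \cite{MMS}, and two currents were treated in \cite{GRB}. Recently B\'enichou and Grabsch \cite{BG} gave an exact microscopic treatment of the mean density, with its first finite-time correction. As far as we know there has been no theorem on the joint law of the sites given the position of the particle, and no formula for the correlation between two of them.

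The question we answer is this: given that the $m$th particle is exactly at $x$ at time $t$, where $x$ and $m$ are of order $\sqrt t$, what are the local statistics and the fluctuations of the remaining particles?

Initially the sites are independent, and $y$ is occupied with probability $\rho_-$ if $y\le0$ and $\rho_+$ if $y>0$, where $0<\rho_\pm<1$. We write $\eta_y$ for the occupation variable at time $t$. The particles are labelled in increasing order, with $x_0(0)\le0<x_1(0)$, and we set
\[a=x/\sqrt t,\qquad b=m/\sqrt t.\]

The answer is built from a few functions of $a$ and of a parameter $\om>-1$. With $\Lambda(k)=\log(1+\om e^{-k^2-a^2/4})$ define
\[\ell(u)=\frac{e^{-au/2}}{2\pi}\int_\R\Lambda(k)\,e^{-iku}\,dk,\qquad \nu(u)=\om\,\partial_\om\ell(u),\qquad \mu_0=\frac12\int_0^\iy u\,\ell(u)\,\ell(-u)\,du,\]
\[\mu=\max(-a,0)\,\log(1+\om)+\frac1\pi\int_\R\frac{k^2\,\Lambda(k)}{k^2+a^2/4}\,dk,\]
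\[c=\frac12\log(1+\om)+\frac a{4\pi}\int_\R\frac{\Lambda(k)-\log(1+\om)}{k^2+a^2/4}\,dk.\]
Let $\ell_\pm$ be the restriction of $\ell$ to the half-line $\pm u>0$, and on that half-line let $\Om=\sum_{n\ge1}\ell_\pm^{*n}/n!$, where the star denotes convolution. For $u\ne0$ let $W_u$ be the measure $\de_0+\Om(s)\,ds$ on the closed segment joining $0$ and $u$, and let $W(u)=\int W_u(ds)$. With $\al=\om/(1+\om)$ define $p(u)$ by
\be 1-\al\,p(u)=e^{-c}\,W(u)\quad(u>0),\qquad 1+\om\,p(u)=e^{c}\,W(u)\quad(u<0).\label{p}\ee
Next, define symmetric functions $M_1$ and $M_2$ by setting, for $|u_1|>|u_2|$,
\[M_1(u_1,u_2)=\iint\nu(u_1+u_2-s_1-s_2)\,W_{u_1}(ds_1)\,W_{u_2}(ds_2),\]
\[M_2(u_1,u_2)=\int\Om(u_1+u_2-s)\,W_{u_2}(ds).\]
With $d(u)=\al e^{c}$ for $u>0$ and $d(u)=\om e^{-c}$ for $u<0$, put
\be C(u_1,u_2)=\frac{M_1(u_1,u_2)-M_2(u_1,u_2)}{d(u_1)\,d(u_2)}.\label{C}\ee
At $\om=0$ both $p$ and $C$ are defined by continuity.\footnote{Let $G(u)=(4\pi)^{-1/2}e^{-(u+a)^2/4}$. At $\om=0$ one gets $p(u)=\int_u^\iy G$ and, for $u_1>u_2$, $C(u_1,u_2)=-\int_0^\iy G(u_1+s)\,G(u_2-s)\,ds$. These are the mean and the long-range correlation of the unconditioned process started from a step.}

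The densities enter through a real parameter $\la$. Let
\[A=1+\rho_-(e^\la-1),\quad B=1+\rho_+(e^{-\la}-1),\quad \om=AB-1,\quad \psi(\la)=a\log B+\mu,\]
\[\begin{array}{lll}\Delta(u)=\rho_-e^\la/A-\rho_+,&\Phi(u)=\rho_++\Delta(u)\,p(u)&(u>0),\\[1ex]
\Delta(u)=\rho_--\rho_+e^{-\la}/B,\quad&\Phi(u)=\rho_--\Delta(u)\,(1-p(u))\quad&(u<0).\end{array}\]
We shall see that $\psi''>0$ and that the equation $\psi'(\la)=-b$ has exactly one solution. In the theorems $\la$ is this solution.

\vspace{1ex}
\noi{\bf Theorem 1}. Fix $n\ge0$. Let $x,y_1,\ldots,y_n$ be distinct sites and put $u_i=(y_i-x)/\sqrt t$. If $a$, $b$ and the $u_i$ stay bounded as $t\to\iy$, then
\[\P\big(x_m(t)=x,\ \eta_{y_1}=\cdots=\eta_{y_n}=1\big)=\frac{e^{\mu_0}\,\Phi(0-)}{\sqrt{2\pi\psi''(\la)}}\;t^{-1/4}\,e^{\sqrt t\,(\psi(\la)+b\la)}\,\Big(\prod_{i=1}^n\Phi(u_i)+o(1)\Big).\]

\noi{\bf Corollary 1}. Given $x_m(t)=x$, the variables $\eta_{y_i}$ are asymptotically independent with means $\Phi(u_i)$. In particular the sites $x+1,\ldots,x+L$ are all occupied with conditional probability $\Phi(0+)^L+o(1)$, and all vacant with conditional probability $(1-\Phi(0+))^L+o(1)$. On the left of $x$ the same holds with $\Phi(0-)$.

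\vspace{1ex}
To obtain the corollary, divide by the case $n=0$ and use inclusion--exclusion. The exponent in Theorem 1 is that of \cite{IMS}. On each half-line $\Phi'$ is a multiple of $\Om$, which is, up to normalization, the solution of the Wiener--Hopf equation of \cite{G}. So we claim no novelty for the formula for $\Phi$. What the theorem adds is a proof under the exact conditioning, for every displacement, together with the joint law and the constant factor.

The independence does not extend to sums over $\sqrt t$ sites. Our main result gives the correction.

\vspace{1ex}
\noi{\bf Theorem 2}. Suppose $a$ and $b$ converge, and let $\ph$ be piecewise continuous with compact support. Given $x_m(t)=x$, the variable $t^{-1/4}\sum_y\ph((y-x)/\sqrt t)\,\eta_y$ minus its conditional mean converges, in distribution and with all moments, to a centered Gaussian with variance
\[\int\ph^2\,\Phi\,(1-\Phi)\,du+\iint(\ph\Delta)(u_1)\,(\ph\Delta)(u_2)\,C(u_1,u_2)\,du_1du_2-\frac1{\psi''(\la)}\Big(\int\ph\;\partial_\la\Phi\,du\Big)^2.\]

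\noi{\bf Corollary 2}. Suppose $\rho_-=\rho_+$, $m=0$, and $a$ has a nonzero limit. For each $u>0$ the conditional number of particles in $(x,\,x+u\sqrt t\,]$ is asymptotically normal. Its variance is strictly smaller, to leading order, than it would be for independent sites with the same means.

\vspace{1ex}
Indeed, here $\psi'(0)=-a\rho_+\ne0$, so $\la\ne0$, $\Delta\ne0$ and $\om>0$. The proof of Theorem 2 shows that $C\le0$, and $C(0+,0+)=(\nu(0)-\ell(0))/d(0+)^2$ is strictly negative.

The method comes from the paper of Tracy and Widom \cite{TW} on blocks and gaps in the asymmetric process. There a block is recorded by rational factors multiplying the kernel of a Fredholm determinant. After the kernel is resummed these factors are $1+O(t^{-1/3})$, the answer is read off from the first-order perturbation, and particle--hole duality does the rest. In our setting the factors are $1+O(t^{-1/2})$ while the logarithm of the determinant is of order $\sqrt t$. So one factor changes the determinant by a ratio of order one, and this ratio gives $\Phi$. A second factor changes the ratio by $O(t^{-1/2})$, and this change gives $C$.

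Section II reduces everything to the step initial condition. Section III derives a linear equation for the ratio, and Section IV solves it in the limit. The two theorems are then proved in turn. The derivation of the determinant formulas and the computation of $\mu_0$ are in the appendices.

\bc{\bf II. Replacing the Bernoulli initial condition by the step}\ec

Write $\ep=t^{-1/2}$. By passing to subsequences we may assume that $a$, $b$ and the $u_i$ converge, and that each $y_i$ stays on one side of $x$. We use the same letters for the limits. In the choice of $\la$, and in terms multiplied by $\sqrt t$, the exact values are meant.

Construct the process by stirring: each bond exchanges the contents of its two sites at rate one. Let $\s_y=1$ if the content of $y$ at time $t$ came from a site $\le0$, and $\s_y=0$ otherwise. Then $\s$ is SSEP at time $t$ started from the step $1_{y\le0}$. Given $\s$ the $\eta_y$ are independent, with mean $\rho_-$ where $\s_y=1$ and $\rho_+$ where $\s_y=0$. Put
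\[N=\sum_{y>x}\s_y,\qquad J=\sum_{y>x}\s_y\,\eta_y-\sum_{y\le x}(1-\s_y)\,\eta_y.\]
Thus $J$ is the net flow of particles, and $x_m(t)=x$ if and only if $J=-m$ and $\eta_x=1$. Since $\sum_{y\le x}(1-\s_y)=N+x$, we recover the relation of \cite{DG,IMS},
\be\E\,e^{\la J}=B^x\,D,\qquad D=\E\,(1+\om)^N.\label{JD}\ee

Let $\E^\la$ be expectation with the normalized weight $e^{\la J}$. For a function $F$ of $\s$ put $\lb F\rb=\E[F\,(1+\om)^N]/D$, and let $\Cov$ be the corresponding covariance. Under $\E^\la$ the law of $\s$ is given by $\lb\cdot\rb$. Given $\s$ the $\eta_y$ are still independent, now with means
\be\rho_++\Delta(0+)\,\s_y\quad(y>x),\qquad \rho_--\Delta(0-)\,(1-\s_y)\quad(y\le x).\label{means}\ee
We call the bond $(x,x+1)$ the cut.

We need two facts about the step process. The first rests on a theorem of Borcea, Br\"and\'en and Liggett \cite[\S5]{BBL}: for symmetric exclusion on a finite set with deterministic initial state, the polynomial $\E\prod\xi_y^{\s_y}$ is {\it stable}, meaning that it has no zeros with all $\xi_y$ in the open upper half-plane. For any measure with this property, distinct coordinates are nonpositively correlated, and the sum of any set of coordinates is distributed as a sum of independent Bernoulli variables \cite{BBL,Li}. (The use of stability to prove central limit theorems for SSEP is due to Liggett \cite{Li}.)

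\vspace{1ex}
\noi{\bf Proposition 1}. (a) If $\om>-1$, then $\Cov(\s_y,\s_{y'})\le0$ for $y\ne y'$, and
\[\sum_{y'}|\Cov(\s_y,\s_{y'})|\le1/2,\qquad \lb s^N\rb\le e^{(s-1)\lb N\rb}\quad(s>0).\]
(b) Let $Z(h)=\E\exp\sum_yh_y(\s_y-1_{y\le0})$. Suppose $|h_y|\le R$ and the $\im h_y$ lie in an interval of length $\pi-1/R$. Then $Z(h)\ne0$, and $|\log Z(h)|\le c_R\sqrt t$ for $t\ge1$.

\vspace{1ex}
\noi{\bf Proof}. We work on $[-M,M]$ and then let $M\to\iy$. Stability is preserved by the weight $(1+\om)^N$, and $\sum_{y'}\Cov(\s_y,\s_{y'})=0$ because the number of particles is fixed. This gives (a).

The polynomial is homogeneous, so it has no zeros when the $\xi_y$ lie in any common open half-plane bounded by a line through $0$. Hence $Z(sh)\ne0$ for $s$ in a complex neighborhood of $[0,1]$ depending only on $R$. If $N_0=\sum_{y>0}\s_y$, the exponent in $Z(sh)$ has modulus at most $2|s|RN_0$, and $\E N_0=O(\sqrt t)$. So $\log|Z(sh)|\le O(\sqrt t)$ by (a). Since $Z(0)=1$, the Borel--Carath\'eodory inequality gives (b). All bounds are uniform in $M$, and so pass to the limit.

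\vspace{1ex}
Apply (b) to small perturbations of $h_y=\log(1+\om)\,1_{y>x}$, with $\om$ in a compact subset of the slit plane $\mathbb C\setminus(-\iy,-1]$. By Cauchy's estimate, the covariance of two linear functions of $\s$ with bounded coefficients is $O(\sqrt t)$. Also, for distinct sites, $\lb\prod_{i\le n}(1+\xi_i\s_{y_i})\rb$ is a polynomial of degree at most $n$ which equals 1 at the origin and has no zeros in a fixed polydisc. Restricting it to lines shows that it is bounded there by $2^n$. Thus
\be\lb\s_{y_1}\cdots\s_{y_n}\rb=O(1)\label{bounded}\ee
uniformly in the sites. By Vitali's theorem, to find the limit of a quantity bounded in this way it is enough to find the limits of its Taylor coefficients at $\om=0$, or its limit on a real interval. The convergence is then locally uniform in the slit plane. Note that $\ell,\nu,\mu,\mu_0,c$ and $\Om$ are all analytic there.

The second fact is familiar from the study of mixing times \cite{La}.

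\vspace{1ex}
\noi{\bf Proposition 2}. Let $\om>-1$ and let $y<y'$ be on the same side of the cut. If $0\le F\le1$ and $F$ does not depend on $\s_y,\s_{y'}$, then $0\le\lb F\,(\s_y-\s_{y'})\rb\le\lb\s_y-\s_{y'}\rb$.

\vspace{1ex}
\noi{\bf Proof}. Again work on $[-M,M]$. The transition matrix is symmetric, so the probability of $\s$ equals the probability of going from $\s$ to the step in time $t$. Realize the dynamics by sorting each bond in each of the two directions at rate one. This preserves the order ``each particle of $\s$ is weakly to the left of the corresponding particle of $\s'$,'' in which the step is the least element. So moving a particle from $y'$ to $y$ does not decrease the probability of a configuration. It does not change $N$, and the assertion follows.

\vspace{1ex}
Appendix B shows that, locally uniformly in the slit plane,
\be\log D=\sqrt t\,\mu+\mu_0+o(1).\label{logD}\ee
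In particular $\ep\lb N\rb\to\bar N=(1+\om)\,\partial_\om\mu>0$. With $q_-=\rho_-e^\la/A$ and $q_+=\rho_+e^{-\la}/B$ we have $\psi'=q_-\bar N-q_+(\bar N+a)$. As $\la\to\pm\iy$ both $\om$ and $\bar N$ tend to $+\iy$, so $\psi'\to\pm\iy$. By (\ref{JD}) and (\ref{logD}), $\psi''$ is the limit of $\ep$ times the variance of $J$ under $\E^\la$. Conditioning on $\s$ shows that this is at least $q_-(1-q_-)\bar N>0$. So $\la$ is well defined, and
\be\E^\la J=-m+O(1).\label{meanJ}\ee

\bc{\bf III. A linear equation for the ratio of determinants}\ec

The second rational factor will come from an operation on $\s$ which we call a {\it sweep}. A carrier, which holds at most one particle, visits all sites in order. At each one, independently, it exchanges contents with the site with probability $\te\in(0,1)$. Either it comes from $+\iy$ empty, and we write $\io=1$, or it comes from $-\iy$ full, and we write $\io=-1$. If there is no sweep we write $\io=0$. Set $v=\io\,(1-1/\te)$, and choose $\te$ so that $1/\te\notin\Z$. Define
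\[\z(z)=\frac z{z+1},\quad U(w,z)=\frac{z-w}{z-w+1},\quad g(z)=z^x\,e^{t/z}\,(z-v)^\io,\quad f(z)=\frac{g(z)}{g(z+1)}.\]
Thus a sweep multiplies $f$ by $U(v,z)^\io$.

Let $\Sigma=\{0,v\}$ if $\io=-1$ and $\Sigma=\{0\}$ otherwise. Let $\C$ consist of very small counterclockwise circles about the points of $\Sigma$. (All contour integrals carry the factor $1/2\pi i$.) Let $K(w)$ be the operator on $\C$ with kernel
\[\frac{f(z)\,U(w,z)}{z-z'+1},\]
and set $D(w)=\det(I+\om K(w))$. Since the circles may be shrunk, $D(w)$ is analytic on the Riemann sphere outside $\Sigma+1$. The formulas we start from, derived in Appendix A, are
\be\E\,(1+\om)^N=D(\iy),\qquad \E\big[\s_{x+r}\,(1+\om)^{N-1}\big]=\int_\C f(z)\,\z(z)^r\,D(z)\,\frac{dz}z\quad(r\ge1).\label{dets}\ee
Here, and in the rest of this section, $\s$, $N$ and $\lb\cdot\rb$ refer to the configuration after the sweep, if there is one. For $\io=0$ the first formula is in \cite{IMS}. The object we study is
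\[\Psi(w)=D(w)/D(\iy).\]

By Cauchy's determinant, the coefficient of $\om^n/n!$ in $D(w)$ is the integral over $\C^n$ of $\prod_{i\ne j}U(z_j,z_i)\,\prod_if(z_i)\,U(w,z_i)$. Insert the partial fraction expansion
\[\prod_iU(w,z_i)=1+\sum_i\frac1{w-1-z_i}\,\prod_{j\ne i}\frac1{U(z_j,z_i)}.\]
In the $i$th term the variable $z_i$ is coupled to the others only through $\prod_{j\ne i}U(z_i,z_j)$. Hence
\be\Psi(w)=1+\om\int_\C\frac{f(z)\,\Psi(z)}{w-1-z}\,dz.\label{lin}\ee
Expanding $(w-1-z)^{-1}=w^{-1}\sum_{r\ge1}(1-1/w)^{-r}\,\z(z)^r/z$ and using (\ref{dets}), we get
\be\Psi(w)=1+\frac\al w\,\sum_{r\ge1}(1-1/w)^{-r}\,\lb\s_{x+r}\rb.\label{gen}\ee
This is valid for $w<0$, and when $\io=0$ for all $w\ne1$.

Equation (\ref{lin}) is not suited to asymptotics, because $f$ is very large on $\C$. So we resum it, in the spirit of Appendix A of \cite{TW}. From here until the last paragraph of Section IV, series in $\om$ are formal, and all statements refer to their individual coefficients.

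Equation (\ref{lin}) says that $\Psi(w+1)-\om f(w)\Psi(w)$ is analytic near $\Sigma$. The same is therefore true of $(g\Psi)(w+1)-\om\,(g\Psi)(w)$. Now consider
\be\tilde\Psi(w)=\sum_{j\ge0}(-\om)^j\,\frac{g(w-j)}{g(w)}\,\Psi(w-j).\label{tilde}\ee
At a point of $\Sigma+j$ with $j\ge1$, only the terms with indices $j-1$ and $j$ are singular, and by what was just said their singularities cancel. At $w=v$, when $\io=-1$, every term is analytic. Thus $\tilde\Psi$ is analytic for $\re w>0$.

We change to the variable $\ka=\sqrt t/w$, keeping the names $\Psi$ and $\tilde\Psi$. For $\de>0$ let $\G_\de$ be the clockwise circle $|1-\ep\ka|=1-\ep\de$. In the $w$-plane it is the circle with diameter $[1/(2-\ep\de),\,\sqrt t/\de]$. Suppose it encloses $\Sigma+j$ for all the $j\ge1$ that occur in the coefficient being considered. Then $\Psi$ is analytic outside $\G_\de$, with $\Psi(0)=1$, and $\tilde\Psi$ is analytic inside. Apply Cauchy's formula to (\ref{tilde}). For $\ka$ outside $\G_\de$ we obtain
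\be\Psi(\ka)=1-\sum_{j\ge1}(-\om)^j\int_{\G_\de}\frac{\ka}{\ka'(\ka'-\ka)}\,F_j(\ka')\,V_j(\ka')\,\Psi(s_j\ka')\,d\ka',\label{main}\ee
where
\[s_j\ka=\frac\ka{1-j\ep\ka},\qquad F_j(\ka)=(1-j\ep\ka)^x\,e^{\sqrt t\,(s_j\ka-\ka)},\qquad V_j=\Big(1-\frac j{w-v}\Big)^{\io}.\]
This determines the coefficients of $\Psi$ recursively.

\bc{\bf IV. Asymptotics}\ec

Fix $k_2>0$ and take $\te\sim k_2\,\ep$, so that $v\sim-\io\sqrt t/k_2$. From now on $\Psi$ and $\lb\cdot\rb$ refer to the process without a sweep, for which $V_j=1$, and $\Psi^*$ is the ratio with a sweep. The circles $\G_\de$ with $0<\de<k_2$ are admissible for large $t$.

On $\G_\de$ we have $\sqrt t\,(\re\ka-\de)=(|\ka|^2-\de^2)/2$. The image $s_j\G_\de$ is a circle, symmetric about the real axis, which meets it at $\de/(1-j\ep\de)$ and at a negative point. So
\be\re s_j\ka\le\de+O(\ep)\qquad(\ka\in\G_\de).\label{image}\ee
Since $1-j\ep\ka$ is bounded away from zero on $\G_\de$, and $x=O(\sqrt t)$, it follows that
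\be|F_j(\ka)|\le\exp\big(-|\ka|^2/2+O(1+|\ka|)\big)\qquad(\ka\in\G_\de).\label{Fbound}\ee
Moreover $1/(w-v)=O(\ep)$ on $\G_\de$, so $V_j=1+O(\ep)$ there. Locally uniformly for $0<\re\ka<k_2$,
\[s_j\ka\to\ka,\qquad F_j\to H^j,\qquad (V_j-1)/\ep\to j\,V,\]
where
\[H(\ka)=e^{\ka^2-a\ka},\qquad V(\ka)=-\frac{\io\,k_2\,\ka}{k_2+\io\ka}.\]

We claim that each coefficient of $\Psi$, $\Psi^*$ and $(\Psi^*-\Psi)/\ep$ is bounded on and outside each $\G_\de$, uniformly for large $t$, and converges locally uniformly for $\re\ka<k_2$. The proof is by induction on the order. Given $\de$, choose $\de<\de'<\de''<k_2$ and use (\ref{main}) with the contour $\G_{\de'}$. The kernel $1/(\ka'-\ka)-1/\ka'$ is bounded, since the circles are concentric and at distance $\de'-\de$. By (\ref{image}) the point $s_j\ka'$ lies outside $\G_{\de''}$, where the lower coefficients are bounded. Parametrize $\G_{\de'}$ by arc length from the point $\de'$. Then (\ref{Fbound}) gives both the bound and dominated convergence. For $(\Psi^*-\Psi)/\ep$, subtract the two versions of (\ref{main}) and argue in the same way.

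In the limit the integral in (\ref{main}) becomes the operator
\[\Pi h(\ka)=\int_{\de-i\iy}^{\de+i\iy}\frac{\ka\;h(\ka')}{\ka'(\ka'-\ka)}\,d\ka'\qquad(\re\ka<\de).\]
If $h$ is bounded and analytic for $\re\ka\ge\de$ then $\Pi h=0$. If it is bounded and analytic for $\re\ka\le\de$ then $\Pi h=h-h(0)$. If it is analytic and rapidly decreasing in a strip about the line, then $\Pi h$ continues to a function of the second kind, and $h-\Pi h$ to one of the first kind. Put
\[\hat\ell=\log(1+\om H),\qquad\hat\nu=\frac{\om H}{1+\om H}.\]
These are the transforms $\int e^{\ka u}\ell(u)\,du$ and $\int e^{\ka u}\nu(u)\,du$, as one sees by setting $\ka=a/2+ik$. The limits $\Psi_\iy$ of $\Psi$ and $\Psi^*$, and $\dot\Psi$ of $(\Psi^*-\Psi)/\ep$, satisfy
\[\Psi_\iy=1+\Pi[\hat\nu\,\Psi_\iy],\qquad\dot\Psi=\Pi\big[\hat\nu\,\dot\Psi+\hat\nu\,(1-\hat\nu)\,V\,\Psi_\iy\big].\]
Each equation has a unique formal solution, and we claim that
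\be\Psi_\iy=\exp\Pi\hat\ell,\qquad\dot\Psi=\Psi_\iy\,\Pi[\hat\nu\,V].\label{sol}\ee
Indeed, with these choices $(1-\hat\nu)\Psi_\iy=\exp(\Pi\hat\ell-\hat\ell)$ is of the first kind. The two brackets are
\[\Psi_\iy-(1-\hat\nu)\Psi_\iy\qquad{\rm and}\qquad\dot\Psi-(1-\hat\nu)\Psi_\iy\,\big(\Pi[\hat\nu V]-\hat\nu V\big),\]
and $\Pi$ annihilates the second term of each.

We put (\ref{sol}) in real form. We have $\Pi\hat\ell(\ka)=\int_0^\iy(e^{\ka u}-1)\,\ell(u)\,du$. Also $\int_0^\iy\ell\,du=\int\hat\ell(\ka)\,d\ka/\ka=c$, by moving the line to $\re\ka=a/2$. Write
\[\hat W_\pm(k)=1+\int_{\pm u>0}e^{-k|u|}\,\Om(u)\,du,\qquad\LL[M]=\iint_{u_1>0,\ \io u_2>0}e^{-k_1u_1-k_2|u_2|}\,M(u_1,u_2)\,du_1du_2.\]
Since $V(\ka)=-\io k_2\ka\int_{\io u>0}e^{-k_2|u|-\ka u}\,du$, we find for $k_1>0$
\be\Psi_\iy(-k_1)=e^{-c}\,\hat W_+(k_1),\qquad\dot\Psi(-k_1)=\io\,k_1k_2\,e^{-c}\,\hat W_+(k_1)\,\LL[\nu(u_1+u_2)].\label{real}\ee

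Next we recover the individual sites. Invert (\ref{gen}), and replace $\Psi$ by $\Psi-\tilde\Psi$, which does not change the integral. For $r\ge1$ this gives
\[\al\,\lb\s_{x+r}\rb=-\sum_{j\ge1}(-\om)^j\int_{\G_\de}(1-\ep\ka)^{r-1}\,F_j(\ka)\,\Psi(s_j\ka)\,\frac{d\ka}\ka.\]
By (\ref{Fbound}) this is bounded uniformly in $r$. Whenever $\ep r\to u\in[0,\iy)$ it converges to $\int e^{-u\ka}\,\hat\nu\,\Psi_\iy\,d\ka/\ka$, which is continuous in $u$. Call this limit $\al\tilde p(u)$. Passing to the limit in (\ref{gen}) gives
\[\Psi_\iy(-k_1)=k_1\int_0^\iy e^{-k_1u}\,(1-\al\tilde p(u))\,du.\]
Comparing with (\ref{real}) and (\ref{p}) we see that $\tilde p=p$.

Now (\ref{bounded}) and Vitali's theorem turn this into true convergence on the slit plane. For the left side we use duality. The map $\s_y\mapsto1-\s_{1-y}$ preserves the law of $\s$. It replaces $x$ by $-x$ and $r$ by $1-r$, and changes $N$ only by a constant. Under $a\to-a$ the function $\ell(u)$ becomes $\ell(-u)$ and $c$ becomes $\log(1+\om)-c$. So $p(u)$ becomes $1-p(-u)$, and $C(u_1,u_2)$ becomes $C(-u_1,-u_2)$. We conclude that
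\be\lb\s_{x+r}\rb=p(\ep r)+o(1)\label{one}\ee
uniformly for bounded $\ep r$, where for $r=0$ we read $p(0-)$.

\bc{\bf V. End of the proof of Theorem 1}\ec

We first show that for $\om>-1$ and distinct sites $y_i$ with bounded $u_i$,
\be\lb\s_{y_1}\cdots\s_{y_n}\rb=\prod_ip(u_i)+o(1).\label{factor}\ee
Fix an integer $L$. Choose disjoint sets $I_i$ of $L$ sites, containing none of the $y_j$, with $I_i$ on the same side of the cut as $y_i$ and within a bounded distance of it. Replace the $\s_{y_i}$, one at a time, by the averages of $\s$ over the $I_i$. By Proposition 2 and (\ref{one}) the error is $o(1)$. Each average has mean $p(u_i)+o(1)$ and, by Proposition 1(a), variance at most $1/(4L)$. So (\ref{factor}) holds up to $O(L^{-1/2})$, and $L$ is arbitrary.

Let $F=\eta_x\,\eta_{y_1}\cdots\eta_{y_n}$. By (\ref{means}) and (\ref{factor}),
\be\E^\la F=\Phi(0-)\,\prod_i\Phi(u_i)+o(1).\label{EF}\ee
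It remains to impose the condition $J=-m$. With Theorem 2 in mind we carry along $S=\sum_y\ph(\ep(y-x))\,\eta_y$. Put
\[\tilde S=t^{-1/4}\,(S-\E^\la S),\qquad\tilde J=t^{-1/4}\,(J+m),\]
and let $v_{SS},v_{SJ},v_{JJ}$ be their covariances under $\E^\la$. We know that $v_{JJ}=\psi''(\la)+o(1)$.

Let $(\la',s)$ lie in a small fixed complex neighborhood of $(\la,0)$. Averaging over $\eta$ given $\s$, we can write $\E\,e^{\la'J+sS}$ as $Z(h)$ times $O(\sqrt t)$ factors which are bounded and bounded away from zero. Here the $h_y$ are bounded and have small imaginary parts. By Proposition 1(b) this expectation does not vanish, and its logarithm is $O(\sqrt t)$. The argument for (\ref{bounded}) shows that $\E[F\,e^{\la'J+sS}]/\E\,e^{\la'J+sS}$ is bounded. Taylor's formula and (\ref{meanJ}) therefore give, for fixed real $s$ and $\tau$,
\be\E^\la\big[F\,e^{s\tilde S+i\tau\tilde J}\big]=(\E^\la F)\,\exp\tfrac12\big(s^2v_{SS}+2is\tau\,v_{SJ}-\tau^2v_{JJ}\big)+o(1).\label{gauss}\ee

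We need a bound for $|\tau|\le\pi t^{1/4}$. Given $\s$, the expectation on the left is a product over sites. At least $N-n$ of the sites have $y>x$ and $\s_y=1$ and are not among the $y_i$. The factor from each of these has modulus at most $e^{-c_1\ep\tau^2}$ times its value at $\tau=0$, with $c_1>0$. By the Schwarz inequality and Proposition 1(a), the left side of (\ref{gauss}) is at most a constant times
\[\big(\E^\la e^{2s\tilde S}\big)^{1/2}\,\big\lb e^{-2c_1\ep\tau^2N}\big\rb^{1/2}=O(e^{-c_2\tau^2}),\]
where $c_2>0$ because $\bar N>0$. So we may integrate (\ref{gauss}) over $|\tau|\le\pi t^{1/4}$, and Fourier inversion gives
\be t^{1/4}\,\E^\la\big[F\,e^{s\tilde S};\ J=-m\big]=\frac{\E^\la F}{\sqrt{2\pi v_{JJ}}}\,\exp\frac{s^2}2\Big(v_{SS}-\frac{v_{SJ}^2}{v_{JJ}}\Big)+o(1).\label{llt}\ee

The probability in Theorem 1 is
\[\E[F;\ J=-m]=e^{\la m}\,B^x\,D\ \E^\la[F;\ J=-m].\]
Substituting (\ref{logD}), (\ref{EF}), and (\ref{llt}) with $s=0$, we obtain the theorem.

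\bc{\bf VI. Proof of Theorem 2}\ec

The main step is to show that, for piecewise continuous $\ph_1,\ph_2$ with compact support,
\be\ep\sum_{r\ne r'}\ph_1(\ep r)\,\ph_2(\ep r')\,\Cov(\s_{x+r},\s_{x+r'})\to\iint\ph_1(u_1)\,\ph_2(u_2)\,C(u_1,u_2)\,du_1du_2.\label{cov}\ee
We do this by computing $\Psi^*-\Psi$ a second time, directly from the definition of a sweep.

Let $\s'$ be the swept configuration, and let $\chi\in\{0,1\}$ be the load of the carrier when it crosses the cut. The sweep changes $N$ to $N-\io\chi$, so it multiplies the weight by
\[T=1-\io\,\al_\io\,\chi,\qquad{\rm where}\ \ \al_1=\al,\ \ \al_{-1}=\om.\]
Put
\[Q(\s)=1-\al\,\ep k_1\sum_{r\ge1}(1+\ep k_1)^{-r}\,\s_{x+r},\]
and let $\lb\cdot\rb$ include the average over the carrier's choices. By (\ref{gen}), at $\ka=-k_1$ we have $\Psi=\lb Q\rb$ and $\Psi^*=\lb T\,Q(\s')\rb/\lb T\rb$. Therefore
\be\lb T\rb\,\frac{\Psi^*-\Psi}\ep=\frac1\ep\,\Cov(Q,T)+\frac1\ep\,\big\lb T\,(Q(\s')-Q(\s))\big\rb.\label{two}\ee
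Both $Q$ and the conditional mean of $T$ are affine in $\s$ with coefficients $O(\ep)$, and each site is exchanged with probability $O(\ep)$. So by Section II the right side is bounded on compact subsets of $|\om|<1$. In this disc $\ell,\nu$ and $\Om$ are integrable. By (\ref{p}) and (\ref{one}),
\[\lb T\rb\to T_\iy=e^{-\io c}\,\hat W_\io(k_2).\]
Hence (\ref{real}) and Vitali's theorem show that both sides of (\ref{two}) tend to
\be\io\,k_1k_2\,e^{-c-\io c}\,\LL[M_1].\label{lhs}\ee

Now take $\om$ real, with $0<|\om|<1$. The load $\chi$ is the former content of the last site exchanged before the crossing. So the first term on the right of (\ref{two}) is $\io\,\al\,\al_\io\,k_1k_2\,X_t+o(1)$, where
\[X_t=\ep\sum_{r,r'}e^{-k_1\ep r-k_2\ep|r'|}\,\Cov(\s_{x+r},\s_{x+r'}).\]
Here $r\ge1$, while $r'\ge1$ if $\io=1$ and $r'\le0$ if $\io=-1$. (Proposition 1(a) allows us to replace the geometric weights by exponentials.)

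The second term tends to $-k_1k_2\int_0^\iy e^{-k_1u}\,I(u)\,du$. Here $I(u)$ is the limit, as $\ep r\to u$, of
\[\al\,\lb T\,(\chi_r-\s_{x+r})\rb\quad\mbox{given an exchange at }x+r,\]
and $\chi_r$ is the load arriving at that site. In the limit the exchanges form a Poisson process of rate $k_2$, and by (\ref{factor}) distinct sites are independent with means $p$. So we can compute $I$.

Suppose $\io=1$. Then $\chi_r$ has mean $\bar p(u)=\int_u^\iy k_2\,e^{-k_2(s-u)}\,p(s)\,ds$, and it is independent of $T$ and $\s_{x+r}$. With probability $e^{-k_2u}$ there is no further exchange before the cut, and $T=1-\al\s_{x+r}$. Otherwise $T$ is determined by a site $s<u$. Thus
\begin{align*}
I(u)=\ &\al\,(\bar p(u)-p(u))\,\Big[e^{-k_2u}\,(1-\al p(u))+\int_0^uk_2\,e^{-k_2s}\,(1-\al p(s))\,ds\Big]\\
&+\al^2\,e^{-k_2u}\,p(u)\,(1-p(u)).
\end{align*}
By (\ref{p}) and integration by parts, the first line equals
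\[-e^{-2c}\int_u^\iy e^{-k_2(s'-u)}\,\Om(s')\,ds'\int e^{-k_2s}\,W_u(ds)=-e^{-2c}\int_0^\iy e^{-k_2u_2}\,M_2(u,u_2)\,du_2,\]
where we set $u_2=s+s'-u$.

Suppose $\io=-1$. With probability $e^{-k_2u}$ there has been no exchange since the cut. Then $\chi_r=\chi$, and $\al\,T\chi=T-1$. Otherwise $\chi_r$ comes from a site $s\in(0,u)$ and is independent of $T$. Thus
\begin{align*}
I(u)&=e^{-k_2u}\,(T_\iy-1)+\al\,T_\iy\,\Big[\int_0^uk_2\,e^{-k_2(u-s)}\,p(s)\,ds-p(u)\Big]\\
&=\hat W_-(k_2)\int e^{-k_2(u-s)}\,W_u(ds)-e^{-k_2u}.
\end{align*}
Write $\hat W_-(k_2)$ as an integral over $s'\le0$ with a unit atom at $0$. The product of the two atoms cancels the last term. Setting $u_2=s+s'-u$ again, what is left is $\int_{-\iy}^0e^{k_2u_2}\,M_2(u,u_2)\,du_2$.

We substitute these results in (\ref{two}), compare with (\ref{lhs}), and use the identity $\al\,\al_\io\,e^{c+\io c}=d(u_1)\,d(u_2)$. This gives
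\[X_t\to\LL[C]+1_{\io=1}\int_0^\iy e^{-(k_1+k_2)u}\,p(u)\,(1-p(u))\,du.\]
By (\ref{one}) the last integral is exactly the contribution of the terms $r=r'$. The other terms define a nonpositive measure on the quadrant, whose Laplace transform therefore tends to $\LL[C]$ for all $k_1,k_2>0$. The continuity theorem gives (\ref{cov}) on the two quadrants with $u_1>0$. Symmetry and duality give it on the other two. Finally, the left side of (\ref{cov}) is locally bounded on the slit plane and the right side is analytic there, so (\ref{cov}) holds for all $\om>-1$.

We can now finish. By (\ref{means}), the covariance of $\eta_y$ and $\eta_{y'}$ under $\E^\la$, for $y\ne y'$, is $\Cov(\s_y,\s_{y'})$ times the two values of $\Delta$. So
\[v_{SS}\to\int\ph^2\,\Phi\,(1-\Phi)\,du+\iint(\ph\Delta)(u_1)\,(\ph\Delta)(u_2)\,C(u_1,u_2)\,du_1du_2.\]
Also $\ep\,\E^\la S\to\int\ph\,\Phi\,du$ uniformly in a complex neighborhood of $\la$, and so
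\[v_{SJ}=\ep\,\partial_\la\E^\la S\to\int\ph\;\partial_\la\Phi\,du.\]
The weight $e^{\la J}$ is constant on the event $x_m(t)=x$, so it does not affect the conditional law. Take $F=\eta_x$ in (\ref{llt}) and divide by the case $s=0$. We find that, for every real $s$, the conditional moment generating function of $\tilde S$ converges to that of the stated Gaussian. In particular the conditional mean of $\tilde S$ tends to zero, and Theorem 2 follows.

\bc{\bf Appendix A. Derivation of the determinant formulas}\ec

First we show that a sweep at time $t$ has the same effect in law as a sweep at time $0$. This is the commutation of a transfer matrix with the Hamiltonian, and the argument is Sutherland's \cite{Su}. Work on $[-M,M]$ with an extra site $*$ for the carrier. Let $P_{yy'}$ exchange the contents of two sites, and put $R_y=1-\te+\te P_{*y}$. The generator is $L=\sum(P_{y,y+1}-1)$, and the sweep from the left, acting on distributions, is $R=R_{-M}\cdots R_M$. The relations among transpositions give
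\[[P_{y,y+1},\,R_yR_{y+1}]=\te\,(R_y-R_{y+1}).\]
Summing over $y$ we get $[L,R]=\te\,(R^{(M)}-R^{(-M)})$, where $R^{(y)}$ is the product with $R_y$ omitted. Apply this to the law of the process at any time $s\le t$, with a full carrier. With probability tending to one as $M\to\iy$, uniformly in $s$, the carrier agrees with the sites $\pm M$ when it reaches them. Omitting those factors then has no effect. So the result tends to zero in total variation, and Duhamel's formula gives the assertion. The other direction is symmetric.

At time $0$ a sweep with $\io=-1$ adds to the step one particle, at $y\ge1$ with probability $\te(1-\te)^{y-1}$. A sweep with $\io=1$ removes one, from $y\le0$ with probability $\te(1-\te)^{-y}$.

Let $f_0$ be $f$ with $x=0$, so that $f_0=e^{t(\z+1/\z-2)}\,U(v,z)^\io$. Put $e_y=\z^y/z$ and
\[[h_1,\ldots,h_n]=\int_{\C^n}\prod_{i<j}U(z_j,z_i)\,\prod_ih_i(z_i)\,f_0(z_i)\,dz_i.\]
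By antisymmetry, an integral of this kind vanishes if $h_i(z_i)\,h_{i+1}(z_{i+1})$ is replaced by $z_i-z_{i+1}+1$ times a symmetric function of these two variables. We claim that
\be\E\,[\s_{y_1}\cdots\s_{y_n}]=[e_{y_1},\ldots,e_{y_n}]\qquad(y_1<\cdots<y_n).\label{bethe}\ee
(Formulas of this type go back to the Bethe ansatz; see \cite{DG,BCS}.) The left side solves the evolution equation for $n$ exclusion particles. The right side solves the free equation. It also satisfies the boundary condition for neighboring particles, because $1+\z(z)\z(z')-2\z(z')$ is $z-z'+1$ times a symmetric function. Both sides grow at most exponentially in the $y_i$, and the generator is bounded on the corresponding weighted space. So it is enough to check (\ref{bethe}) at $t=0$, which we do by induction on $n$.

If $y_n\ge1$, the integrand is analytic at $z_n=0$, so the integral vanishes unless $\io=-1$. In that case the residue at $z_n=v$ cancels the factors $U(v,z_i)^{-1}$ in the other variables. It leaves $\te(1-\te)^{y_n-1}$ times the integral of order $n-1$ with $\io=0$, as required.

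If $y_n\le0$, we expand the $z_1$-contour, after making the radii slightly different. The residue at a pole $z_1=z_j-1$ contains $z_j^{\,y_j-y_1-1}$, which is analytic at $0$. If $\io=-1$ it also contains $U(v,z_j-1)^{-1}\,U(v,z_j)^{-1}$, which is analytic at $v$. Its poles at $z_j=z_k$ are cancelled by the factor coupling $z_j$ and $z_k$. So it integrates to zero in $z_j$. The large circle contributes the integral of order $n-1$. If $\io=1$ there is also a pole at $z_1=v-1$. Its residue cancels the other factors $U(v,z_j)$, and it contributes $-\te(1-\te)^{-y_1}$. Thus the integral equals $1$ if $\io\ne1$, and $1-\sum_i\te(1-\te)^{-y_i}$ if $\io=1$. This proves (\ref{bethe}).

It remains to sum over the sites. We have $\z^{y-1}-\z^y=e_y$ and
\[\z(z)^{y-1}\,e_y(z')-e_y(z)\,\z(z')^y=(z-z'+1)\,\frac{\z(z)^y\,\z(z')^y}{zz'}.\]
So adjacent entries $\z^{y-1},e_y$ in a bracket may be replaced by $e_y,\z^y$. Write $\{h\}_n$ for $n$ consecutive entries equal to $h$. Telescoping and then moving $e_y$ to the left, we get
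\[[\ldots,\{\z^{y-1}\}_n,\ldots]=[\ldots,\{\z^y\}_n,\ldots]+n\,[\ldots,e_y,\{\z^y\}_{n-1},\ldots].\]
Since $|\z|<1$ on $\C$, this can be summed over all $y>x$. By induction on $n$, $[\{\z^x\}_n]$ is $n!$ times the sum of (\ref{bethe}) over $x<y_1<\cdots<y_n$.

For $[\{\z^x\}_n,e_y]$ with $y>x$ we apply the recursion until the exponent reaches $y-1$, and then move $e_y$ to the left of the remaining powers of $\z$. This gives $n!$ times the sum of (\ref{bethe}) over the sets of $n+1$ sites to the right of the cut which contain $y$. Thus
\[[\{\z^x\}_n]=n!\ \E\binom Nn,\qquad[\{\z^x\}_n,e_y]=n!\ \E\Big[\s_y\binom{N-1}n\Big].\]

Finally, the average of $\prod_{i<j}U(z_j,z_i)$ over permutations of the variables is
\[\prod_{i\ne j}U(z_j,z_i)=\det\Big(\frac1{z_i-z_j+1}\Big).\]
(Divide by this product, and note that the antisymmetrization of $\prod_{i<j}(z_j-z_i+1)$ is $n!$ times the Vandermonde determinant.) Symmetrizing in the first $n$ variables, multiplying by $\om^n/n!$ and summing gives (\ref{dets}).

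\bc{\bf Appendix B. The constant term in \boldmath$\log D$}\ec

Here we prove (\ref{logD}).\footnote{For fixed $x$, asymptotics of Bessel determinants like the one below were found by Basor and Ehrhardt \cite{BE}. We need the order $x$ to grow like $\sqrt t$.} By duality $D$ equals $(1+\om)^{-x}$ times its value at $-x$, so we may assume $x\ge0$.

After a transposition and a similarity, the kernel of $K(\iy)$ becomes
\[\frac{g(z)}{g(z'+1)\,(z'+1-z)}=\frac{z^x}{(z'+1)^x}\,\Big[\frac1{z'+1-z}+\frac1{z\,(z'+1)}\int_0^te^{\tau/z-\tau/(z'+1)}\,d\tau\Big].\]
Both terms are analytic in $z'$ inside $\C$, and the first is also analytic in $z$. So the first contributes nothing to the traces of powers, and may be dropped. (This is Proposition 2 of \cite{TW}.) The second is a product of two operators. Reversing their order and taking $\z$ as the variable of integration, we get, up to a similarity, the operator on $L^2(0,t)$ with kernel
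\[\A(\tau,\tau')=e^{-\tau-\tau'}\,I_x(2\sqrt{\tau\tau'})=\int_0^\iy e^{-s}\,J_x(2\sqrt{\tau s})\,J_x(2\sqrt{\tau's})\,ds.\]
Here $I_x,J_x$ are Bessel functions and the second equality is Weber's integral. So on $L^2(0,\iy)$ the operator $\A$ is unitarily equivalent, by the Hankel transform, to multiplication by $e^{-s}$. If $P$ is the projection onto $(0,t)$ and $F(y)=\log(1+\om y)$, then $\log D=\tr F(P\A P)$. We compare this with $\tr PF(\A)P$.

In the variable $r=2\sqrt\tau$ the kernel of $\A$ is $\frac12\sqrt{rr'}\,e^{-(r^2+r'^2)/4}\,I_x(rr'/2)$. Since $I_x\le I_0$, it is at most a constant times $e^{-(r-r')^2/4}$. Hence the Hilbert--Schmidt norm of $(I-P)\A P$ is bounded. If $\xi$ is a unit eigenvector of $P\A P$ in the range of $P$, with eigenvalue $y$, Taylor's formula gives
\[|(F(\A)\xi,\xi)-F(y)|\le\tfrac12\,\max_{[0,1]}|F''|\ \|(I-P)\A\xi\|^2.\]
Summing over eigenvectors shows that $\tr F(P\A P)-\tr PF(\A)P$ is locally bounded in the slit plane. (This is the inequality of Laptev and Safarov \cite{LS}.)

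Near $r=r'=2\sqrt t$ the kernel tends to $\gamma(r-r')$, where $\gamma(u)=(4\pi)^{-1/2}e^{-(u^2+a^2)/4}$. By dominated convergence, $\tr P\A^nP-\tr(P\A P)^n$ tends to
\[\int_{u_1<0<\max u_i}\gamma(u_1-u_2)\cdots\gamma(u_n-u_1)\,du=\frac n2\,\sum_{j=1}^{n-1}\int_0^\iy u\,\frac{\gamma^{*j}(u)}j\,\frac{\gamma^{*(n-j)}(u)}{n-j}\,du.\]
The equality is Kac's identity \cite{K}. Multiplying by $(-\om)^n/n$ and summing gives the series for $\mu_0$. So by Vitali's theorem $\tr F(P\A P)-\tr PF(\A)P\to\mu_0$.

It remains to show that $\tr PF(\A)P=\sqrt t\,\mu+o(1)$. Put
\[\hat F(y)=\int_0^\iy F(e^{-s})\,J_0(2\sqrt{ys})\,ds,\qquad F_1(y)=\int_0^y\hat F.\]
The function $\hat F$ decreases rapidly, being the Fourier transform of a radial Schwartz function in the plane. Let $q=4\sin^2(\phi/2)$. Neumann's formula $J_x(r)^2=\pi^{-1}\int_0^\pi J_0(r\sqrt q)\cos x\phi\,d\phi$ gives
\[\tr PF(\A)P=\frac1\pi\int_0^\pi\frac{F_1(tq)}q\,\cos x\phi\ d\phi.\]
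Now $1/q=\sum_{j\in\Z}(\phi+2\pi j)^{-2}$, and $x$ is an integer. So the last integral differs from
\be\frac1\pi\int_0^\iy\frac{F_1(t\phi^2)}{\phi^2}\,\cos x\phi\ d\phi=\frac{\sqrt t}\pi\int_0^\iy\frac{F_1(\phi^2)}{\phi^2}\,\cos a\phi\ d\phi\label{last}\ee
by at most
\[\frac1\pi\int_0^\pi\sum_{j\in\Z}\frac{|F_1(tq)-F_1(t(\phi+2\pi j)^2)|}{(\phi+2\pi j)^2}\,d\phi.\]
The integrand here tends to zero for each $\phi>0$. It is uniformly bounded: for the term $j=0$ use $\phi^2-q=O(\phi^4)$ and the decay of $\hat F$. So the difference is $o(1)$.

To see that (\ref{last}) equals $\sqrt t\,\mu$, it is enough by analyticity in $\om$ to treat $F(y)=y^n$. Then $F_1(y)=1-e^{-y/n}$, and what we need is
\[\int_0^\iy\frac{1-e^{-\phi^2/n}}{\phi^2}\,\cos a\phi\ d\phi=\int_\R\frac{k^2\,e^{-n(k^2+a^2/4)}}{k^2+a^2/4}\,dk.\]
Regard $n$ as a real variable. Both sides vanish as $n\to\iy$, and both have derivative $-\frac12\sqrt\pi\,n^{-3/2}\,e^{-na^2/4}$. This proves (\ref{logD}).

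\end{document}
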